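# The Davydov–Yetter adjunction theorem without finiteness, and the scheme of braidings of a finite tensor category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faitg, Gainutdinov and Schweigert expressed the Davydov–Yetter cohomology of a monoidal functor out of a finite rigid abelian category as cohomology of the identity functor with a coefficient. They used this to compute dimensions of tangent spaces to braidings. We strengthen both results. The adjunction theorem holds for every linear monoidal functor whose source has left duals, and it is an isomorphism of multiplicative operads. The tangent space to a braiding is the space of bilinear forms on one transparent object. In characteristic zero, the scheme of braidings of any finite tensor category is a finite disjoint union of affine spaces, and we determine its components and their dimensions.

## 1. Introduction

**Conventions.** Categories, functors and tensor products are linear over $k$. Monoidal functors are strong, $\mathcal C$ is essentially small, and coherence isomorphisms are suppressed. Juxtaposition of objects or morphisms means $\otimes$, an object also denotes its identity morphism, and composition of morphisms is written $\circ$. A left dual $X^\vee$ gives $\operatorname{Hom}(X^\vee U,W)\cong\operatorname{Hom}(U,XW)$.

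Let $\widehat{\mathcal C}$ be the category of linear presheaves with Day convolution. We write $C^\bullet(F;V,W)$ and $H^\bullet(F;V,W)$ for the Davydov–Yetter (DY) complex and cohomology, recalled in §2, and omit trivial coefficients. The notation $C^\bullet(\mathcal C;V,W)$ refers to the identity functor, or to the Yoneda embedding when $W\in\widehat{\mathcal C}$.

### 1.1 Known results

The main theorem of [FGS] is the following. Let $k$ be a field, let $\mathcal C,\mathcal D$ be abelian monoidal categories with $\mathcal C$ finite and rigid and $\otimes_{\mathcal D}$ right exact, and let $F:\mathcal C\to\mathcal D$ be a monoidal functor with a right adjoint $R$. Then
$$H^\bullet(F)\cong H^\bullet(\mathcal C;\mathbf 1,R\mathbf 1).\tag{1}$$
The isomorphism is also given there on cochain complexes and with coefficients. The sequel [FGSW] applies it to module categories, again for finite $\mathcal C$.

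Flake, Laugwitz and Posur [FLP] lift right adjoints to Drinfeld centers under projection formulas. Mader [Ma] shows that cocompletion does not change DY cohomology. Products on DY cohomology with coefficients are studied in [BBK]. I know of no version of (1) for general infinite $\mathcal C$, and none that accounts for the Gerstenhaber bracket.

The principal application in [FGS] concerns the space $T_c\mathrm{Br}(\mathcal C)$ of first-order deformations of a braiding $c$. For a finite tensor category over a perfect field, and an explicit coend $\Gamma$, they prove
$$\dim T_c\mathrm{Br}(\mathcal C)=\dim H^2(\mathcal C\boxtimes\mathcal C;\mathbf 1,\Gamma)-2\dim H^2(\mathcal C).\tag{2}$$

Whether such deformations integrate is asked, for bialgebras, in [ABSW, Question 2.10]. In [ERSW] they are integrated under an extra hypothesis: either a certain commutator vanishes, or a symmetry condition holds and the associator is also deformed. The set of braidings is known to be finite for fusion categories in characteristic zero ([ENO]; [Ra] for Hopf algebras). It has been computed for pointed families [PV, BN].

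### 1.2 New results

**Theorem A.** *Let $k$ be a commutative ring and $F:\mathcal C\to\mathcal D$ a monoidal functor. Assume one of the following.*

- *(a) Every object of $\mathcal C$ has a left dual. In this case put $RW=\operatorname{Hom}_{\mathcal D}(F(-),W)\in\widehat{\mathcal C}$.*
- *(b) $F$ has a right adjoint $R$, and the projection maps $X\otimes RW\to R(FX\otimes W)$ are invertible.*

*Then:*

1. *For all coefficients $V$ of $\mathrm{Id}_{\mathcal C}$ and $W$ of $F$, the object $RW$ is canonically a coefficient, and there is a cosimplicial isomorphism*
$$C^\bullet(\mathcal C;V,RW)\cong C^\bullet(F;FV,W).$$
2. *The half-braiding and algebra structure of $A=R\mathbf 1$ make $C^\bullet(\mathcal C;\mathbf 1,A)$ a multiplicative operad, and $C^\bullet(\mathcal C;\mathbf 1,A)\cong C^\bullet(F)$ as multiplicative operads.*

*If (a) holds and $F$ has a right adjoint, then (b) holds.*

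So no finiteness, abelianness or exactness is needed, and with presheaf coefficients no adjoint is needed. By part 2, (1) is an isomorphism of Gerstenhaber algebras, and $A$ determines the deformations of $F$ to all orders. Example 2.3 shows that rigidity cannot simply be deleted from the theorem of [FGS].

An object $W$ is *transparent* if $c_{X,W}\circ c_{W,X}=\mathrm{id}$ for all $X\in\mathcal C$. The transparent objects of $\mathcal C$ form its *Müger center*.

**Theorem B.** *Let $(\mathcal C,c)$ be a rigid braided category over any field. Let $L=\int^XX^\vee X$ be its coend bialgebra (§3), formed in $\widehat{\mathcal C}$, or in $\mathcal C$ if $\mathcal C$ is a finite tensor category. Let $I$ be its augmentation ideal and $Q=I/I^2$. Then $Q$ is transparent, and*
$$T_c\mathrm{Br}(\mathcal C)\cong\operatorname{Hom}(Q\otimes Q,\mathbf 1).$$
*For a finite tensor category this space is $H^1(\mathcal C;\mathbf 1,Q^\vee)$.*

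This replaces the difference of two second cohomologies in (2) by one first cohomology over $\mathcal C$. It leads to the global structure of the scheme $\mathrm{Br}(\mathcal C)$ of braidings.

**Theorem C.** *Let $\mathcal C$ be a finite tensor category over an algebraically closed field of characteristic zero, and let $c$ be a braiding.*

1. *If $c\circ h\in T_c\mathrm{Br}(\mathcal C)$, then $h$ is nilpotent and $c\circ\exp h$ is a braiding. This defines an isomorphism of schemes from $T_c\mathrm{Br}(\mathcal C)$ onto the connected component of $c$. Hence $\mathrm{Br}(\mathcal C)$ is smooth and is a finite disjoint union of affine spaces.*
2. *A braiding $c'$ lies in the component of $c$ if and only if $c'_{X,S}=c_{X,S}$ for all objects $X$ and all simple objects $S$.*
3. *This component has dimension $\sum_S m_Sm_{S^\vee}$. Here $S$ runs over the simple objects of negative dimension in the Müger center, and*
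$$m_S=\dim H^1(\mathcal C;\mathbf 1,S)=\dim\operatorname{Ext}^1_{\mathcal Z(\mathcal C)}(\mathbf 1,S)-\dim\operatorname{Ext}^1_{\mathcal C}(\mathbf 1,S).$$

**Corollary D.** *Let $\mathcal C$ be as in Theorem C, and let $H$ be a finite-dimensional Hopf algebra over any field of characteristic zero.*

1. *A braiding with Tannakian Müger center has no nonzero first-order deformations. This includes all non-degenerate braidings.*
2. *If $\mathrm{FPdim}\,\mathcal C$ is an odd integer, then $\mathcal C$ has finitely many braidings. If $\dim H$ is odd, then $H$ has finitely many R-matrices.*
3. *If $\mathcal R(1+\epsilon\chi)$ is an R-matrix of $H$ modulo $\epsilon^2$, then $\chi$ is nilpotent and $\mathcal R\exp(t\chi)$ is an R-matrix for all $t$.*

Part 3 answers the question of [ABSW] affirmatively for all finite-dimensional Hopf algebras in characteristic zero.

## 2. The adjunction theorem

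Let $G:\mathcal C\to\mathcal E$ be a monoidal functor. In formulas we write $X$ for $G(X)$. A *coefficient* for $G$ is an object $W\in\mathcal E$ with natural morphisms $\lambda_X:WX\to XW$ such that
$$\lambda_{\mathbf 1}=\mathrm{id},\qquad\lambda_{XY}=(X\lambda_Y)\circ(\lambda_XY).$$
For rigid $\mathcal C$ the $\lambda_X$ are automatically invertible, and these are the coefficients of [GHS].

The module $C^n(G;V,W)$ consists of the natural transformations $f:VX_1\cdots X_n\to X_1\cdots X_nW$. The codegeneracies insert $\mathbf 1$, and the cofaces are
$$\begin{aligned}
\partial_0f&=(X_1f_{X_2,\dots,X_{n+1}})\circ(\lambda^V_{X_1}X_2\cdots X_{n+1}),\\
\partial_if&=f_{X_1,\dots,X_iX_{i+1},\dots,X_{n+1}}\qquad(1\le i\le n),\\
\partial_{n+1}f&=(X_1\cdots X_n\lambda^W_{X_{n+1}})\circ(f_{X_1,\dots,X_n}X_{n+1}).
\end{aligned}$$

For $f\in C^p(G)$ and $g\in C^q(G)$, write $X_1\cdots X_{p+q-1}=X'YX''$ with $Y=X_i\cdots X_{i+q-1}$. The usual insertions (cf. [Ye])
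$$f\circ_ig=f_{\dots,Y,\dots}\circ(X'gX'')$$
make $C^\bullet(G)$ a non-symmetric operad with multiplication $\mu=\mathrm{id}\in C^2(G)$. Any multiplicative operad has a differential, a cup product and a bracket built from the $\circ_i$ and $\mu$, and its cohomology is a Gerstenhaber algebra [GV].

If a coefficient $(A,\lambda)$ has a product $m:AA\to A$, we define on $C^\bullet(G;\mathbf 1,A)$
$$f\circ_ig=(X'YX''m)\circ(f_{\dots,Y,\dots}A)\circ(X'Y\lambda_{X''})\circ(X'gX'').\tag{3}$$

**Proposition 2.1.** *Let $G:\mathcal C\to\mathcal E$ and $F:\mathcal E\to\mathcal D$ be monoidal, and let $F\dashv R$ with counit $\varepsilon$. Suppose that*
$$\theta:\operatorname{Hom}(U,G(X)\,RW)\to\operatorname{Hom}(FU,FG(X)\,W),\qquad g\mapsto(\mathrm{id}\otimes\varepsilon_W)\circ F(g)$$
*is bijective for all $X\in\mathcal C$, $U\in\mathcal E$, $W\in\mathcal D$. Then $R$ takes coefficients for $FG$ to coefficients for $G$, and $\theta$ gives a cosimplicial isomorphism*
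$$C^\bullet(G;V,RW)\cong C^\bullet(FG;FV,W).$$
*For $V=W=\mathbf 1$ it is an isomorphism of multiplicative operads. The hypothesis on $\theta$ holds whenever $\mathcal C$ has left duals.*

*Proof.* Write $X$ for both $G(X)$ and $FG(X)$. Given a coefficient $(W,\lambda)$, bijectivity of $\theta$ yields a unique $\lambda^R_X:(RW)X\to X(RW)$ with
$$(X\varepsilon_W)\circ F(\lambda^R_X)=\lambda_X\circ(\varepsilon_WX).\tag{4}$$
Applying (4) twice gives
$$\theta\big((X\lambda^R_Y)\circ(\lambda^R_XY)\big)=(X\lambda_Y)\circ(\lambda_XY)\circ(\varepsilon_WXY)=\theta(\lambda^R_{XY}).$$
So $\lambda^R$ is multiplicative. Naturality and $\lambda^R_{\mathbf 1}=\mathrm{id}$ follow from injectivity of $\theta$ in the same way.

Equation (4) says that $\varepsilon_W:FRW\to W$ is a morphism of coefficients. Thus $\theta$ is a composite of two cosimplicial maps,
$$C^\bullet(G;V,RW)\xrightarrow{\ F\ }C^\bullet(FG;FV,FRW)\xrightarrow{\ \varepsilon_W\ }C^\bullet(FG;FV,W).$$
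It is bijective on components and natural in $U$ and $X$. Hence it is bijective on natural transformations.

Let $A=R\mathbf 1$ and $\varepsilon=\varepsilon_{\mathbf 1}$. The product $m$ and unit $\eta$ of $A$ are defined by $\varepsilon\circ F(m)=\varepsilon\otimes\varepsilon$ and $\varepsilon\circ F(\eta)=\mathrm{id}$. Using this and then (4), we get
$$\begin{aligned}
\theta(f\circ_ig)&=\theta(f)_{\dots,Y,\dots}\circ(X'YX''\varepsilon)\circ(X'Y\,F(\lambda^R_{X''}))\circ(X'F(g)X'')\\
&=\theta(f)_{\dots,Y,\dots}\circ(X'\,\theta(g)\,X'')=\theta(f)\circ_i\theta(g).
\end{aligned}$$
Also $\theta(\mathrm{id}\otimes\eta)=\mathrm{id}$ in every arity. So (3) defines an operad with multiplication $\mathrm{id}\otimes\eta$, and $\theta$ is an isomorphism of multiplicative operads.

Finally, monoidal functors preserve left duals. If $X$ has one, the zigzag identity shows that $\theta$ is the composite of the bijections
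$$\operatorname{Hom}(U,X\,RW)\cong\operatorname{Hom}(X^\vee U,RW)\cong\operatorname{Hom}(X^\vee\,FU,W)\cong\operatorname{Hom}(FU,XW).\qquad\square$$

In the finite case this last chain of bijections appears in [FGS, §3.3], where its compatibility with the differential comes from bar resolutions. Equation (4) makes those unnecessary. It also shows that our $\lambda^R$ agrees with theirs.

*Proof of Theorem A.* In case (b), take $G=\mathrm{Id}$. Then $\theta$ is composition with the projection map followed by the adjunction bijection. By the Yoneda lemma, $\theta$ is always bijective exactly when the projection maps are invertible. Proposition 2.1 gives case (b) and the last sentence of the theorem.

In case (a), replace $\mathcal D$ by the full monoidal subcategory generated by $F(\mathcal C)$ and $W$, so that it is essentially small. By [Da, IK], the Yoneda embeddings $y$ are fully faithful and monoidal, and $F$ extends to a monoidal functor $\widehat F:\widehat{\mathcal C}\to\widehat{\mathcal D}$ with $\widehat Fy\cong yF$. Its right adjoint is restriction along $F$, which sends $yW$ to $RW$. Apply Proposition 2.1 to $y$ and $\widehat F$, and use $C^\bullet(yF;yFV,yW)=C^\bullet(F;FV,W)$. $\square$

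Formal deformations of the monoidal structure of $F$ are the normalized solutions $J=\mu+\hbar J_1+\cdots$ of $J\circ_1J=J\circ_2J$. They therefore correspond bijectively to the normalized solutions of the same equation for (3).

Here is an application outside the scope of (1).

**Corollary 2.2.** *Let $G$ be a reductive group over a field of characteristic zero. For every monoidal functor $F$ from $\operatorname{Rep}G$ to any linear monoidal category, $H^n(F)=0$ for $n>\dim G$.*

*Proof.* Here $\widehat{\mathcal C}$ is the category of all rational representations, and $\int^XX^\vee X=\mathcal O(G)$ with the conjugation action. A coefficient $A$ is an equivariant $\mathcal O(G)$-module. The complex
$$C^\bullet(\mathcal C;\mathbf 1,A)=\operatorname{Hom}_G(\mathcal O(G)^{\otimes\bullet},A)$$
comes from the bar resolution of the residue field $k_e$ at the identity. Since $G$-invariants are exact, this is a projective resolution among equivariant modules. By Theorem A, $H^n(F)$ is therefore the equivariant $\operatorname{Ext}^n(k_e,R\mathbf 1)$.

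Resolve $k_e$ by modules $V\otimes\mathcal O(G)$ with $\dim V<\infty$. As $G$ is smooth, the syzygy in degree $\dim G$ is projective over $\mathcal O(G)$. Exactness of invariants makes it projective as an equivariant module. $\square$

**Example 2.3 (failure without rigidity).** Let $k$ be a field and $M=\{1,x,z\}$ the monoid with $z$ absorbing and $x^2=z$. Let $\mathcal C=\mathrm{Vec}_M$.

Let $\mathcal D_0$ have objects $M$ and only endomorphisms, with $\operatorname{End}(1)=\operatorname{End}(x)=k$ and $\operatorname{End}(z)=k[t]/(t^2)$. Make it monoidal by $t\otimes\mathrm{id}_m=\mathrm{id}_m\otimes t=0$ for $m\ne1$. Let $\mathcal D$ be the category of finite-dimensional presheaves on $\mathcal D_0$. The evident functor $F:\mathcal C\to\mathcal D$ satisfies every hypothesis of (1) except rigidity.

A product of two or more non-identity elements of $M$ equals $z$. So in degrees $\ge2$, the normalized complexes of $C^\bullet(F)$ and $C^\bullet(\mathcal C;\mathbf 1,\Gamma)$ are normalized Hochschild complexes of
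$$kM=kz\times k[y]/(y^2),\qquad y=x-z.$$
The coefficient bimodules are $k[t]/(t^2)$ and $\operatorname{Hom}(z,z\otimes\Gamma)$ respectively.

On the second bimodule, $z$ acts from the left as the identity. Hence $H^n(\mathcal C;\mathbf 1,\Gamma)=0$ for $n\ge3$ and every coefficient $\Gamma$. But $H^n(F)=HH^n(k[y]/(y^2),kt)=k$ for $n\ge3$.

## 3. The tangent space to a braiding

Let $(\mathcal C,c)$ be rigid and braided over a field. We work in $\widehat{\mathcal C}$, or in $\mathcal C$ if it is a finite tensor category. Either ambient category is abelian and braided, its tensor product preserves colimits, and it contains $L=\int^{X\in\mathcal C}X^\vee X$. The letters $X,Y,Z$ denote objects of $\mathcal C$. Let $\tau_{U,V}=c_{V,U}^{-1}$ be the reverse braiding.

### 3.1 The hexagon equations

For a natural endomorphism $g$ of $\otimes$, define endomorphisms of $XYZ$ by $g_{12}=g_{X,Y}Z$, $g_{23}=Xg_{Y,Z}$ and
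$$g_{13}=(Xc_{Y,Z}^{-1})\circ(g_{X,Z}Y)\circ(Xc_{Y,Z}),\qquad g'_{13}=(c_{X,Y}^{-1}Z)\circ(Yg_{X,Z})\circ(c_{X,Y}Z).$$
For invertible $g$, the family $c\circ g$ is a braiding if and only if
$$g_{XY,Z}=g_{13}\circ g_{23},\qquad g_{X,YZ}=g'_{13}\circ g_{12}.\tag{5}$$
So $h\mapsto c\circ h$ identifies $T_c\mathrm{Br}(\mathcal C)$ with the space $T$ of solutions of
$$h_{XY,Z}=h_{13}+h_{23},\qquad h_{X,YZ}=h'_{13}+h_{12}.\tag{6}$$

Suppose $g_{X,Z}=(Xa)\circ(eZ)$ for some $e:X\to XB$ and $a:BZ\to Z$. Naturality of the braiding then gives
$$g_{13}=(XYa)\circ(X\tau_{B,Y}Z)\circ(eYZ),\qquad g'_{13}=(XYa)\circ(Xc_{B,Y}Z)\circ(eYZ).\tag{7}$$

### 3.2 The coend

For $u:M\to MU$, $v:M\to MV$ and $\alpha:U\to U'$, put
$$u\cdot v=(uV)\circ v:M\to MUV,\qquad\alpha[u]=(M\alpha)\circ u.$$
This product is associative, equals composition when $U=V=\mathbf 1$, and satisfies $\alpha[u]\cdot\beta[v]=(\alpha\otimes\beta)[u\cdot v]$.

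If $M=X_1\cdots X_n$ and $u:X_i\to X_iU$, let $u_i:M\to MU$ be obtained by applying $u$ to the $i$th factor and moving $U$ to the right with $\tau$. Naturality of $\tau$ gives
$$(u\cdot u')_i=u_i\cdot u'_i,\qquad v_j\cdot u_i=\tau_{U,V}[u_i\cdot v_j]\quad(i<j).\tag{8}$$

Let $\rho_X:X\to XL$ be the universal coaction. By duality and the universal property of the coend,
$$\operatorname{Hom}(LU,W)\xrightarrow{\ \sim\ }\operatorname{Nat}_X(XU,XW),\qquad a\mapsto(Xa)\circ(\rho_XU).\tag{9}$$
We also need *two-variable uniqueness*: a morphism $a:LLU\to W$ is determined by the family $(XYa)\circ((\rho_1\cdot\rho_2)U)$. To see this, use (8) to replace $\rho_1\cdot\rho_2$ by
$$\rho_2\cdot\rho_1=(X\rho_YL)\circ(X\tau_{L,Y})\circ(\rho_XY),$$
and apply (9) first in $X$ and then in $Y$.

By [Mj, Ly], $L$ is a bialgebra for the braiding $\tau$, with structure determined by
$$\rho_{XY}=m[\rho_1\cdot\rho_2],\qquad\rho_{\mathbf 1}=\eta,\qquad\Delta[\rho_X]=\rho_X\cdot\rho_X,\qquad\varepsilon[\rho_X]=\mathrm{id}.$$
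Put $I=\ker\varepsilon$ and $Q=I/I^2$. Since $L=\mathbf 1\oplus I$, the projection $q:L\to Q$ is the cokernel of
$$m-L\varepsilon-\varepsilon L:LL\to L.$$
Let $d_X=q[\rho_X]:X\to XQ$.

**Lemma 3.1.** *The map $a\mapsto(Xa)\circ(d_XU)$ is a bijection from $\operatorname{Hom}(QU,W)$ onto the natural families $f_X:XU\to XW$ satisfying*
$$f_{XY}=(X\tau_{W,Y})\circ(f_XY)\circ(X\tau_{U,Y}^{-1})+Xf_Y.\tag{10}$$

*Proof.* By (9), write $f_X=(Xa)\circ(\rho_XU)$ with $a:LU\to W$. The two terms on the right of (10) are $(XYa)\circ(\rho_iU)$ for $i=1,2$. By two-variable uniqueness, (10) says that $a$ vanishes on the image of $(m-L\varepsilon-\varepsilon L)U$. Equivalently, $a$ factors uniquely through $qU$. $\square$

For $U=\mathbf 1$, equation (10) reads $f_{XY}=f_1+f_2$. We call such an $f$ a *derivation* with values in $W$; thus $d$ is the universal derivation. Derivations are the DY 1-cocycles for the coefficient $(W,\tau_{W,-})$. The 1-coboundaries vanish by naturality of $\tau$. Hence
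$$H^1(\mathcal C;\mathbf 1,(W,\tau_{W,-}))\cong\operatorname{Hom}(Q,W).\tag{11}$$

The next lemma is the key observation.

**Lemma 3.2.** *$Q$ is transparent.*

*Proof.* Naturality of $d$ gives $d_{YX}\circ\tau_{X,Y}=(\tau_{X,Y}Q)\circ d_{XY}$. By the derivation rule, the left side is
$$\big(Yd_X+(Y\tau_{Q,X})\circ(d_YX)\big)\circ\tau_{X,Y}.$$
The right side is the sum of
$$(\tau_{X,Y}Q)\circ(X\tau_{Q,Y})\circ(d_XY)=\tau_{XQ,Y}\circ(d_XY)=(Yd_X)\circ\tau_{X,Y}$$
and
$$(\tau_{X,Y}Q)\circ(Xd_Y)=(Y\tau_{X,Q}^{-1})\circ\tau_{X,YQ}\circ(Xd_Y)=(Yc_{Q,X})\circ(d_YX)\circ\tau_{X,Y}.$$
Subtracting gives $\big(Y(\tau_{Q,X}-c_{Q,X})\big)\circ(d_YX)=0$ for all $Y$. Injectivity in Lemma 3.1 yields $\tau_{Q,X}=c_{Q,X}$. $\square$

### 3.3 Proof of Theorem B

The first equation of (6) is (10) with $U=W=Z$. So it holds exactly when
$$h_{X,Z}=(Xa_Z)\circ(d_XZ)$$
for a unique family $a_Z:QZ\to Z$. By uniqueness this family is natural in $Z$. By (7) and uniqueness, the second equation of (6) becomes
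$$a_{YZ}=a_YZ+(Ya_Z)\circ(c_{Q,Y}Z).$$
In terms of $b_Z=a_Z\circ c_{Q,Z}^{-1}:ZQ\to Z$, this reads
$$b_{YZ}=(b_YZ)\circ(Yc_{Q,Z}^{-1})+Yb_Z.$$

By Lemma 3.2, this is (10) with $U=Q$ and $W=\mathbf 1$. So it holds exactly when $b_Z=(Zr')\circ(d_ZQ)$ for a unique $r':QQ\to\mathbf 1$, that is, when $h=r'[d_2\cdot d_1]$. Setting $r=r'\circ\tau_{Q,Q}$ and using (8), we obtain the isomorphism
$$\operatorname{Hom}(QQ,\mathbf 1)\xrightarrow{\ \sim\ }T,\qquad r\mapsto r[d_1\cdot d_2].\tag{12}$$
In the finite case $\operatorname{Hom}(QQ,\mathbf 1)\cong\operatorname{Hom}(Q,Q^\vee)$, and (11) gives the last assertion. $\square$

## 4. The scheme of braidings

Now let $k$ be algebraically closed of characteristic zero, and let $\mathcal C$ be a finite tensor category with braiding $c$.

The algebra $\operatorname{End}(\otimes)$ is finite-dimensional, since a natural transformation is determined by its value on a pair of projective generators. Through $g\mapsto c\circ g$, the scheme $\mathrm{Br}(\mathcal C)$ is the closed subscheme of $\operatorname{End}(\otimes)^\times$ defined by (5). It is affine of finite type, with Zariski tangent space $T$ at $c$.

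The Müger center $\mathcal E$ is closed under subquotients and is a finite symmetric tensor category. We use Deligne's theorem ([De]; [EGNO, §9.11]) in the following form. There are a Hopf superalgebra $k[G_0]\ltimes\Lambda W_0$, with $G_0$ a finite group and $W_0$ a finite-dimensional odd space, and an element $z\in G_0$ with $z^2=1$ implementing its parity, such that $\mathcal E$ is the category of finite-dimensional supermodules on which $z$ acts by parity.

Let $\Phi:\mathcal E\to\mathrm{sVec}$ be the forgetful functor. Call $V$ *odd* or *even* if $\Phi(V)$ is purely odd or purely even. Odd objects are semisimple, because $W_0$ must act on them by zero.

By Lemma 3.2, $Q\in\mathcal E$. Put $\sigma=c_{Q,Q}=\tau_{Q,Q}$, and let $N$ be the dimension of the vector space $\Phi(Q)$.

**Lemma 4.1.** *$Q$ is odd, so $S^nQ=0$ for $n>N$. The algebra $\operatorname{gr}L=\bigoplus_n I^n/I^{n+1}$ is a quotient of $\operatorname{Sym}Q$.*

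*Proof.* We have $\Delta(I)\subset I\otimes L+L\otimes I$, and $\Delta$ is multiplicative. Hence $\Delta(I^n)\subset\sum_{a+b=n}I^a\otimes I^b$. So $\operatorname{gr}L$ is a connected graded bialgebra of finite length, generated by its primitive degree-one part $Q$. Its degree $n$ part is a quotient of $Q^{\otimes n}$, so $\operatorname{gr}L\in\mathcal E$.

The finite-dimensional super bialgebra $\Phi(\operatorname{gr}L)$ has no nonzero even primitive element $x$. Indeed, the formula $\Delta(x^n)=\sum_i\binom ni x^i\otimes x^{n-i}$ would show inductively that the powers of $x$ are linearly independent. (This classical argument is used similarly in [EO].)

Thus $Q$ is odd. For $x,y\in\Phi(Q)$, the anticommutator of $x$ and $y$ is even and primitive, hence zero. So $\operatorname{gr}L$ is commutative in $\mathcal E$. $\square$

**Lemma 4.2.** *On any product $X_1\cdots X_n$ we have $d_j\cdot d_i=\sigma[d_i\cdot d_j]$ for all $i,j$, including $i=j$. Moreover $d_X^{\,\cdot(N+1)}=0$ for all $X$, and $d_S=0$ for simple $S$.*

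*Proof.* For $i\ne j$, use (8) and $\sigma^2=1$. It follows that
$$d_{XY}\cdot d_{XY}=(d\cdot d)_1+(d\cdot d)_2+(1+\sigma)[d_1\cdot d_2].$$
Hence $(1-\sigma)[d_X\cdot d_X]$ is a derivation with values in $QQ$. By Lemma 3.1 it equals $\beta[d_X]$ for some $\beta:Q\to QQ$. As $Q$ is odd and $QQ$ is even, $\beta=0$. This proves the case $i=j$.

Consequently $d_X^{\,\cdot n}$ is invariant under the symmetric group acting on $Q^{\otimes n}$. It factors through the direct summand $X\otimes S^nQ$, which is zero for $n>N$.

If $S$ is simple and $d_S\neq0$, then $d_S$ is a monomorphism. By exactness of $\otimes$, so are all its powers, a contradiction. $\square$

**Lemma 4.3.** *$L/I^\ell$ is transparent for every $\ell$.*

*Proof.* Each space $\operatorname{Hom}(M,M\otimes\operatorname{Sym}Q)$ is an algebra under $\cdot$ followed by multiplication in $\operatorname{Sym}Q$. In it, set $e_M=\exp(d_M)$, a finite sum.

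For $M=XY$, the elements $d_1,d_2$ commute in this algebra by (8). So $e_{XY}$ is the product of $e_1$ and $e_2$. By (9) and two-variable uniqueness, $e_X=\pi[\rho_X]$ for an algebra morphism $\pi:L\to\operatorname{Sym}Q$. Its components of degrees $0$ and $1$ are $\varepsilon$ and $q$.

Thus $\pi(I^n)\subset S^{\ge n}Q$. The composite
$$\operatorname{Sym}Q\twoheadrightarrow\operatorname{gr}L\xrightarrow{\operatorname{gr}\pi}\operatorname{Sym}Q$$
is the identity on $Q$, hence is the identity. So $\operatorname{gr}\pi$ is an isomorphism. Therefore $I^{N+1}=I^{N+2}=\cdots$ and $L/I^{N+1}\cong\operatorname{Sym}Q\in\mathcal E$. Every $L/I^\ell$ is a quotient of this object. $\square$

### Proof of Theorem C(1)

Let $h=r[d_1\cdot d_2]\in T$ as in (12). On $XYZ$ we have
$$h_{12}=r[d_1\cdot d_2],\qquad h_{23}=r[d_2\cdot d_3],$$
$$h_{XY,Z}=r[(d_1+d_2)\cdot d_3],\qquad h_{X,YZ}=r[d_1\cdot(d_2+d_3)].$$
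By (6), $h_{13}=h'_{13}=r[d_1\cdot d_3]$.

Lemma 4.2 and the identity $(r\otimes r)\circ c_{QQ,QQ}=r\otimes r$ give
$$h_{ij}\circ h_{kl}=(r\otimes r)[d_i\cdot d_j\cdot d_k\cdot d_l]=(r\otimes r)[d_k\cdot d_l\cdot d_i\cdot d_j]=h_{kl}\circ h_{ij}.$$
By the same reordering, $h^n$ factors through $d_1^{\,\cdot n}\cdot d_2^{\,\cdot n}$, so $h^{N+1}=0$. Exponentiating (6) shows that $g=\exp h$ satisfies (5).

Regard $T$ as an affine space. It is reduced, so we obtain a morphism of schemes $\exp_c:T\to\mathrm{Br}(\mathcal C)$. This morphism has a left inverse: apply the logarithm truncated at degree $N$, then any linear projection $\operatorname{End}(\otimes)\to T$. A morphism of affine schemes with a left inverse is a closed immersion.

It follows that the local dimension of $\mathrm{Br}(\mathcal C)$ at $c$ is at least $\dim T$, the dimension of its tangent space. So $c$ is a smooth point. Since $c$ was arbitrary, $\mathrm{Br}(\mathcal C)$ is smooth.

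The connected component of $c$ is then integral of dimension $\dim T$. It therefore equals the closed subscheme $\exp_c(T)$. A scheme of finite type has finitely many components. $\square$

### Proof of Theorem C(2)

For $h\in T$ and simple $S$, we have $h_{X,S}=0$ because $d_S=0$. This proves necessity.

Conversely, let $c'=c\circ g$ be a braiding with $g_{X,S}=\mathrm{id}$ for all $X$ and all simple $S$. By naturality, $g_{X,Z}-1$ lowers the filtration of $XZ$ induced by a composition series of $Z$. So $h=\log g$ is a well-defined natural transformation. We show that it satisfies (6).

By (9), write $g_{X,Z}=(Xa_Z)\circ(\rho_XZ)$ with $a_Z:LZ\to Z$ natural in $Z$. By (7),
$$g_{13}\circ g_{23}=\big(XY(a_Z\circ La_Z)\big)\circ\big((\rho_1\cdot\rho_2)Z\big).$$
The first equation of (5) and two-variable uniqueness give
$$a_Z\circ(mZ)=a_Z\circ(La_Z).$$
Also $a_S=\varepsilon S$ for simple $S$. Thus $I$ lowers a composition series of $Z$, and $I^\ell$ acts by zero when $\ell$ is the length of $Z$.

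So $a_Z$ factors through $BZ$ with $B=L/I^\ell$. This object $B$ is transparent by Lemma 4.3, and (7) gives
$$g_{13}=g'_{13}.$$

Next, every solution of (5) satisfies
$$g_{13}\circ g_{23}=g_{23}\circ g'_{13},\qquad g'_{13}\circ g_{12}=g_{12}\circ g_{13}.\tag{13}$$
For the first identity, naturality gives $g_{XY,Z}=(c_{X,Y}^{-1}Z)\circ g_{YX,Z}\circ(c_{X,Y}Z)$. Expand $g_{YX,Z}$ by (5). Its two factors become
$$c_{X,YZ}^{-1}\circ(g_{Y,Z}X)\circ c_{X,YZ}=g_{23}\quad\text{and}\quad g'_{13}.$$
For the second, conjugate $g_{X,ZY}$ by $Xc_{Y,Z}$ in the same way. Its two factors become
$$c_{XY,Z}^{-1}\circ(Zg_{X,Y})\circ c_{XY,Z}=g_{12}\quad\text{and}\quad g_{13}.$$

Since $g_{13}=g'_{13}$, the two unipotent factors in each equation of (5) commute. Taking logarithms gives (6). Hence $h\in T$ and $c'=c\circ\exp h$. $\square$

### Proof of Theorem C(3)

Since $Q$ is odd, it is semisimple, and its simple summands have negative dimension. By (11), a simple transparent $S$ occurs in $Q$ with multiplicity $m_S=\dim H^1(\mathcal C;\mathbf 1,S)$. Therefore
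$$\dim\operatorname{Hom}(QQ,\mathbf 1)=\sum_Sm_Sm_{S^\vee}.$$

The forgetful map $\operatorname{Ext}^1_{\mathcal Z(\mathcal C)}(\mathbf 1,S)\to\operatorname{Ext}^1_{\mathcal C}(\mathbf 1,S)$ is split by the functor $W\mapsto(W,\tau_{W,-})$. Its kernel classifies triangular half-braidings on $S\oplus\mathbf 1$. Their off-diagonal entries are exactly the derivations with values in $S$, and a change of splitting adds a coboundary. So the kernel is $H^1(\mathcal C;\mathbf 1,S)$. $\square$

### Proof of Corollary D

1. A Tannakian category has no nonzero odd objects. So $Q=0$ and $T=0$.

2. Fix a braiding. By Lagrange's theorem for finite tensor categories ([EO]; [EGNO, §7.17]), the ratio $\mathrm{FPdim}\,\mathcal C/\mathrm{FPdim}\,\mathcal E$ is an algebraic integer. So $\mathrm{FPdim}\,\mathcal E=|G_0|\,2^{\dim W_0}$ is odd. Hence $W_0=0$ and $z=1$, and $\mathcal E$ is Tannakian. Every component of $\mathrm{Br}(\mathcal C)$ is therefore a point. For $H$, extend scalars to the algebraic closure. R-matrices are the braidings of $H\text{-mod}$, whose Frobenius–Perron dimension is $\dim H$.

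3. Apply Theorem C(1) over the algebraic closure, with $h$ the action of $\chi$. The resulting polynomial identities in $t$ hold over the original field. $\square$

## 5. Remarks

**The hypotheses of Theorem C are needed.** In characteristic $p$, the braidings of $\mathrm{Vec}_{\mathbb Z/p}$ are the bicharacters of $\mathbb Z/p$. They form the non-reduced scheme $\mu_p$.

For the infinite category $\operatorname{Rep}SL_2(\mathbb C)$, the Casimir tensor $t$ satisfies (6). As $c$ is symmetric, $g_{13}=g'_{13}$ for every $g$. A second-order lift of $1+\epsilon t$ would then force $[t_{13},t_{23}]=0$ by (13), which is false.

**Comparison with the end formula.** The November 2024 version of [FGS] (Introduction and §4.4) states a further dimension formula. For unimodular symmetric $\mathcal C$ over a perfect field it reads
$$\dim T=e+2\dim H^2(\mathcal C;\mathbf 1,P)-2\dim H^2(\mathcal C),$$
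where $e\ge0$ is the dimension of an end and $P$ is the projective cover of $\mathbf 1$. Its derivation exchanges an end with cohomology, and the formula can fail. This does not affect (1) or (2).

Take $k=\overline{\mathbb F}_2$ and $\mathcal C=\operatorname{Rep}G$ with $G=\mu_2^2\rtimes\Sigma$, where $\Sigma=\mathbb Z/2$ swaps the factors. Then $P=k\Sigma$ has trivial socle, so $\mathcal C$ is unimodular. Here $L=\mathcal O(G)$ and $Q\cong k\Sigma$, so Theorem B gives $\dim T=2$.

Put $V=(\mathbb Z/2)^2$. The algebra $\mathcal O(\mu_2^2)=kV$ is an equivariant direct factor of $\mathcal O(G)$, so its bar resolution computes $H^\bullet(\mathcal C;\mathbf 1,-)$. This gives $H^2(\mathcal C;\mathbf 1,P)=H^2(V,k)$, of dimension $3$.

Likewise $H^2(\mathcal C)$ is computed by $\Sigma$-invariant cochains on $V$. The normalized 2-cocycles on $V$ are the biadditive forms, and the invariant ones span a plane. The coboundaries of invariant normalized cochains span a line in it. So $\dim H^2(\mathcal C)=1$, and the displayed formula would give $\dim T\ge4$.

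## References

- [ABSW] A. Ardizzoni, L. Bottegoni, A. Sciandra, T. Weber, *Infinitesimal braidings and pre-Cartier bialgebras*, arXiv:2306.00558.
- [BBK] M. Balodi, A. Banerjee, S. Kour, *Gerstenhaber type structures on Davydov–Yetter cohomology with coefficients*, arXiv:2508.02285.
- [BN] C.-G. Bontea, D. Nikshych, *Pointed braided tensor categories*, Contemp. Math. 728 (2019).
- [Da] B. Day, *On closed categories of functors*, Lecture Notes in Math. 137 (1970).
- [De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
- [EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004).
- [ERSW] C. Esposito, A. Rivezzi, J. Schnitzer, T. Weber, *Quantization of infinitesimal braidings and pre-Cartier quasi-bialgebras*, arXiv:2505.17729.
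- [FGS] M. Faitg, A. M. Gainutdinov, C. Schweigert, *An adjunction theorem for Davydov–Yetter cohomology and infinitesimal braidings*, arXiv:2411.19111.
- [FGSW] M. Faitg, A. M. Gainutdinov, C. Schweigert, J.-O. Willprecht, *Deformations of mixed associators in module categories*, arXiv:2604.00837.
- [FLP] J. Flake, R. Laugwitz, S. Posur, *Projection formulas and induced functors on centers of monoidal categories*, arXiv:2402.10094.
- [GHS] A. M. Gainutdinov, J. Haferkamp, C. Schweigert, *Davydov–Yetter cohomology, comonads and Ocneanu rigidity*, arXiv:1910.06094.
- [GV] M. Gerstenhaber, A. Voronov, *Homotopy G-algebras and moduli space operad*, Int. Math. Res. Not. (1995).
- [IK] G. B. Im, G. M. Kelly, *A universal property of the convolution monoidal structure*, J. Pure Appl. Algebra 43 (1986).
- [Ly] V. Lyubashenko, *Modular transformations for tensor categories*, J. Pure Appl. Algebra 98 (1995).
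- [Ma] P. Mader, *Invariance properties of Davydov–Yetter cohomology*, arXiv:2511.11387.
- [Mj] S. Majid, *Braided groups*, J. Pure Appl. Algebra 86 (1993).
- [PV] F. Panaite, F. Van Oystaeyen, *Quasitriangular structures for some pointed Hopf algebras of dimension $2^n$*, Comm. Algebra 27 (1999).
- [Ra] D. E. Radford, *On the quasitriangular structures of a semisimple Hopf algebra*, J. Algebra 141 (1991).
- [Ye] D. N. Yetter, *Functorial Knot Theory*, World Scientific, 2001.
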